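\documentclass[11pt,letterpaper]{article}
\usepackage{fullpage,times,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{A simpler and stronger asymptotic lower bound\\ for online vector bin packing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This work deals with online bin packing of $d$-dimensional vectors. Balogh, Epstein, and Levin proved that every online algorithm has an asymptotic competitive ratio of $\Omega(d/\log^2 d)$, by adapting a construction for online graph coloring.

We give a short and self-contained proof of their theorem, which also improves the bound to $\frac{d}{4\log_2(d+1)}$ for every $d\geq 2$. It uses neither graph coloring nor probability. Each item halves the number of item types that its bin can still accept, so every bin of the algorithm holds at most $\log_2(d+1)$ items, while an optimal solution averages at least $d/4$ items per bin. A variant of the input gives a lower bound of the same order for randomized algorithms.
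\end{abstract}

\section{Introduction}

In vector packing (VP) with dimension $d\geq 2$, the items are non-zero vectors in $[0,1]^d$ with rational components. A set of items \emph{fits} into a bin if its sum is at most $1$ in every component, and the goal is to pack all items using few bins. An online algorithm sees the items in sequence, and has to fix the bin of each item before it sees the next one.

For an input $I$, let $A(I)$ be the number of bins used by algorithm $A$, and let $OPT(I)$ be the smallest possible number of bins. The \emph{absolute} competitive ratio of $A$ is $\sup_I A(I)/OPT(I)$, and its \emph{asymptotic} competitive ratio is
\[
\lim_{K\to\infty}\ \sup_{OPT(I)\geq K}\ \frac{A(I)}{OPT(I)}\ .
\]
A lower bound on the latter requires inputs whose optimal cost grows while $d$ stays fixed. For a randomized algorithm, $A(I)$ is replaced by its expectation, and $I$ does not depend on the random choices of $A$.

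The main theorem of Balogh, Epstein, and Levin \cite{BEL} states that the asymptotic competitive ratio of any online algorithm for VP is at least $\frac{d-1}{8(\log_2 d)^3}$ if $d>16$, and at least $\frac{d}{2^{11}(\log_2 d)^2}$ if $d$ is sufficiently large. In Sections \ref{sec:prelim} and \ref{sec:main} we prove, for every $d\geq 2$, a lower bound of
\[
\frac{d}{4\log_2(d+1)}\ \geq\ \frac{d}{8\log_2 d}\ ,
\]
which implies both statements. Section \ref{sec:rand} is not needed for this result. It extends the bound to randomized algorithms and replaces the constant $4$ by $2$.

The earlier nearly linear lower bounds all come from online graph coloring. Azar, Cohen, Kamara, and Shepherd \cite{ACKS} transferred the coloring bound of Halld\'orsson and Szegedy \cite{HS} to VP, which yields $\Omega(d/\log^2 d)$ for the absolute ratio; see also Li and Pankratov \cite{LP}. A recent coloring bound of Kawarabayashi, Yoneda, and Yoneda \cite{KYY} raises this to $\Omega(d/\log d)$ for deterministic algorithms. The reduction creates only $d$ items, so it does not bound the asymptotic ratio. For that measure, Bansal and Cohen \cite{BC} obtained $\Omega(d/\log^3 d)$ by a sampling argument that relies on the randomized bound of \cite{HS}. The proof in \cite{BEL} avoids this loss by reworking the coloring construction. It takes a family of sets with large pairwise symmetric differences, obtained by the probabilistic method, and approximates the bins of the algorithm by members of this family. It then balances a stopping rule against a potential function. The joint published version \cite{BCEL} has the bound $\Omega(d/\log^2 d)$, also for randomized algorithms.

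Our proof needs none of this machinery. Its only tool is the method of \emph{adaptive constructions}, in which a binary search lets the adversary decide whether a tiny number counts as large or small after the item has been packed. The method appears in \cite{Blitz,BCKK}, and the version with multiplicative gaps that we use is due to Balogh, B\'ek\'esi, D\'osa, Epstein, and Levin \cite{BBDEL}. The construction closest to ours is the one that gives the secondary bound of $\Omega(\sqrt d)$ in \cite{BEL}. There too, a typical item has one component close to $1$ and tiny adaptive components, but the latter all share a single value. (Items of a similar shape were used in \cite{CJTW} for a problem with one bin.) The new step here is to run a separate binary search in each component. This gives the adversary $d-1$ free decisions per item, and what remains is a halving argument.

As for upper bounds, First-Fit has an asymptotic competitive ratio of $d+0.7$ \cite{GGJY}. Our bound is therefore within a factor of $O(\log d)$ of the best possible.

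\section{Preliminaries: an adaptive construction in every component}\label{sec:prelim}

Let $[d]=\{1,\ldots,d\}$, and fix the number $n$ of items. Item $t$ has a \emph{type} $j_t\in[d]$, which is chosen before the item is presented. It also has a \emph{label} $L_t\subseteq[d]\setminus\{j_t\}$, which may be chosen after the item is packed. We define the vectors so that the label of an item lists exactly the types of the later items that can join it.

For $1\leq t\leq n$ and $i\in[d]$, let $\sigma_{t,i}=1$ if $i\in L_t$ and $\sigma_{t,i}=-1$ otherwise, and let
\[
a_{t,i}=d^{\,x_{t,i}},\qquad\text{where}\qquad x_{t,i}=-2^n+\sum_{r=1}^{t-1}\sigma_{r,i}\,2^{n-r}.
\]
Component $j_t$ of item $t$ is $1-a_{t,j_t}$, and every other component $i$ is $a_{t,i}$. This vector depends only on $j_t$ and on $L_1,\ldots,L_{t-1}$, so it can indeed be presented before $L_t$ is chosen.

A power of $2$ exceeds any finite sum of distinct smaller powers of $2$. Hence $x_{t,i}$ is a negative integer, and $a_{t,i}$ is a rational number in $(0,\frac1d]$. For the same reason, if $s<t$ then $x_{t,i}-x_{s,i}=\sum_{r=s}^{t-1}\sigma_{r,i}2^{n-r}$ is a non-zero integer with the sign of $\sigma_{s,i}$. That is, for all $s<t$,
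\begin{equation}\label{eq:gap}
a_{s,i}\leq \frac{a_{t,i}}{d}\quad\text{if } i\in L_s,
\qquad\text{and}\qquad
a_{t,i}\leq \frac{a_{s,i}}{d}\quad\text{if } i\notin L_s .
\end{equation}

\begin{lemma}\label{lem:fit}
A set $S$ of items fits into a bin if and only if $j_t\in L_s$ for all $s,t\in S$ with $s<t$.
\end{lemma}
\begin{proof}
Suppose that $s<t$ and that $i=j_t$ is not in $L_s$. Component $i$ of item $s$ is $a_{s,i}$ or $1-a_{s,i}$, so it is at least $a_{s,i}$, which exceeds $a_{t,i}$ by \eqref{eq:gap}. Component $i$ of item $t$ is $1-a_{t,i}$, so these two items do not fit together.

Conversely, suppose that the condition holds. No label contains the type of its own item, so the items of $S$ have distinct types, and $|S|\leq d$. Fix a component $i$. If $S$ has no item of type $i$, then the sum in this component is at most $|S|\cdot\frac1d\leq 1$. Otherwise, let $t$ be its item of type $i$. By \eqref{eq:gap}, every other item $s\in S$ contributes $a_{s,i}\leq a_{t,i}/d$: if $s<t$ we use $i\in L_s$, and if $s>t$ we use $i\notin L_t$. The sum is at most $1-a_{t,i}+(d-1)\,a_{t,i}/d<1$.
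\end{proof}

From now on we deal only with types and labels.

\section{The lower bound for all values of $\boldsymbol{d}$}\label{sec:main}

Fix a deterministic online algorithm $A$ and a positive integer $N$. For a bin $B$ of the algorithm, let $F(B)$ be the intersection of the labels of the items currently in $B$, where $F(B)=[d]$ if $B$ is empty. By Lemma \ref{lem:fit}, the next item can be added to $B$ only if its type is in $F(B)$.

\paragraph{The input.}
For every $j\in[d]$ and every $P\subseteq[d]\setminus\{j\}$, in any order, we present a batch of $N$ items of type $j$. Thus $n=Nd\,2^{d-1}$. Each item of this batch has two candidate labels, namely $P$ and its complement in $[d]\setminus\{j\}$. Once the algorithm selects a bin $B$ for the item, we give the item the candidate that contains fewer elements of $F(B)$, breaking ties arbitrarily. Here $F(B)$ refers to the bin just before the item is added.

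\paragraph{The cost of the algorithm.}
This rule quickly exhausts the types that a bin can accept.

\begin{lemma}\label{lem:alg}
Every bin of the algorithm has at most $\log_2(d+1)$ items.
\end{lemma}
\begin{proof}
Suppose that an item of type $j$ is added to a bin $B$ with $|F(B)|=f$. Then $j\in F(B)$, and the two candidates split the other $f-1$ elements of $F(B)$ between them. So the new size $f'$ of $F(B)$ satisfies $f'\leq\frac{f-1}2$, that is, $f'+1\leq\frac{f+1}{2}$. The quantity $|F(B)|+1$ starts at $d+1$ and is always at least $1$, so it can be halved at most $\log_2(d+1)$ times.
\end{proof}

\paragraph{An offline packing.}
For $T\subseteq[d]$, let \emph{group} $T$ consist of the items $t$ with $L_t\cup\{j_t\}=T$. If items $s$ and $t$ of group $T$ have different types, then $j_t\in T\setminus\{j_s\}=L_s$. By Lemma \ref{lem:fit}, any items of one group that have distinct types fit into a bin.

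\begin{lemma}\label{lem:opt}
The input $I$ satisfies $\frac nd\leq OPT(I)\leq\frac{4n}{d}$.
\end{lemma}
\begin{proof}
The $\frac nd$ items of type $1$ need separate bins by Lemma \ref{lem:fit}. For the upper bound, an item of type $j$ in group $T$ has the label $T\setminus\{j\}$, and only two batches of type $j$ have this set as a candidate. So a group has at most $2N$ items of each type. We give each group $2N$ bins, and pack its $k$th item of every type into its $k$th bin. This uses at most $2^d\cdot 2N=\frac{4n}d$ bins.
\end{proof}

\paragraph{Comparing the two costs.}
Lemma \ref{lem:alg} gives $A(I)\geq n/\log_2(d+1)$. By Lemma \ref{lem:opt}, $OPT(I)$ is at most $4n/d$, and it tends to infinity with $N$. This proves our main result.

\begin{theorem}\label{thm:main}
For every $d\geq2$, every deterministic online algorithm for VP with dimension $d$ has an asymptotic competitive ratio of at least
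\[
\frac{d}{4\log_2(d+1)}\ .
\]
\end{theorem}

\section{A lower bound for randomized algorithms}\label{sec:rand}

A random label halves $|F(B)|+1$ in expectation, so the adversary does not have to see the packing. Fix a randomized online algorithm $A$. The input $I$ now has $N$ items of each type, in a fixed order, so $n=Nd$. The labels are drawn independently in advance, where $L_t$ is a uniformly random subset of $[d]\setminus\{j_t\}$. The sets $F(B)$ and the groups are defined as before. Expectations are over the labels and the random choices of $A$.

\begin{lemma}\label{lem:ralg}
We have $\mathbb{E}[A(I)]\geq Nd/\log_2(d+1)$.
\end{lemma}
\begin{proof}
Let $\Phi=\sum_B\log_2\frac{d+1}{|F(B)|+1}$, summing over the bins of the algorithm. An empty bin contributes $0$ and any other bin contributes at most $\log_2(d+1)$. It thus suffices to show that each item increases $\Phi$ by at least $1$ in expectation.

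Condition on the random choices of $A$ and on $L_1,\ldots,L_{t-1}$. This fixes the first $t$ vectors, the bin $B$ that receives item $t$, and the set $F(B)$ before that step, while $L_t$ remains uniform. Let $f$ and $f'$ be the sizes of $F(B)$ before and after the step. Since $j_t\in F(B)$ before the step, $\mathbb{E}[f'+1]=\frac{f+1}2$. By concavity of the logarithm, $\mathbb{E}[\log_2(f'+1)]\leq\log_2(f+1)-1$, as required.
\end{proof}

\begin{lemma}\label{lem:ropt}
We have $\mathbb{E}[OPT(I)]\leq 2N+d\,2^d\sqrt N$.
\end{lemma}
\begin{proof}
For $j\in T\subseteq[d]$, let $X_{T,j}$ be the number of items of type $j$ in group $T$. This binomial variable has mean $\mu=2^{1-d}N$ and variance at most $N$, so $\mathbb{E}|X_{T,j}-\mu|\leq\sqrt N$. Packed as in Lemma \ref{lem:opt}, group $T\neq\emptyset$ takes $\max_{j\in T}X_{T,j}\leq\mu+\sum_{j\in T}|X_{T,j}-\mu|$ bins. The claim follows by taking expectations and summing over $T$.
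\end{proof}

Every outcome $I$ has $OPT(I)\geq N$, because of its items of type $1$. By averaging, there is a fixed outcome on which the expected cost of $A$, divided by the optimal cost, is at least the quotient of the bounds in Lemmas \ref{lem:ralg} and \ref{lem:ropt}. Letting $N$ tend to infinity, we obtain the following.

\begin{theorem}
For every $d\geq 2$, every deterministic or randomized online algorithm for VP with dimension $d$ has an asymptotic competitive ratio of at least
\[
\frac{d}{2\log_2(d+1)}\ .
\]
\end{theorem}

\end{document}
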